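\documentclass{article}
\usepackage[a4paper, margin=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=black,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\err}{\mathfrak{e}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\grad}{grad}
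\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\avg}{avg}

\title{Stable Non-Existence of Harmonic Representatives for Maps from
Riemannian Tori of Dimension Three and Higher}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Eells--Sampson problem of representing a homotopy class by a
harmonic map when the domain is closed and has dimension $m\ge3$. For every
Riemannian metric on the $m$-torus we construct a compact aspherical target
with strictly convex boundary and a homotopy class which contains no smooth
harmonic map, whatever its energy. The same class has no harmonic
representative for any nearby metric on the domain. The result holds for every
closed Riemannian manifold of dimension $m\ge3$ whose harmonic one-forms span
one cotangent space.

The obstruction is a point singularity which every critical point is forced to
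have. The proof combines a Pohozaev identity, a null Lagrangian and a bound on
the length of necks. The corresponding question for closed targets is left
open.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $(M,g)$ be a closed connected Riemannian manifold of dimension $m$. A smooth
map $u:(M,g)\to(\cN,G)$ is harmonic if it is a critical point of
\[
E(u)=\int_M|du|^2\,d\mathrm{vol}_g ,
\]
that is, if its tension field $\tau_g(u)$ vanishes. The theory began with the
following question of Eells and Sampson \cite{ES64}:
\begin{center}
\emph{Does every homotopy class of maps from $M$ to $\cN$ contain a harmonic map?}
\end{center}
Some condition on the target is needed to keep maps from sliding off to
infinity, as loops do in a cusp. The classical conditions are that $\cN$ be
closed, or compact with convex boundary.

\medskip\noindent
\textbf{Existence Results.}
The two basic positive answers are the following.

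\begin{theorem}[\cite{ES64,Lem78,SU81}]\label{th-old}
Let $\cN$ be closed. Every homotopy class of maps $M\to\cN$ contains a harmonic
map if $\cN$ has nonpositive sectional curvature, or if $m=2$ and
$\pi_2(\cN)=0$.
\end{theorem}

A convex boundary acts as a barrier and does not affect these conclusions; see
\cite{Ham75} for the first case. Ding and Lin \cite{DL92} replaced the curvature
assumption by the existence of a suitable strictly convex function on the
universal cover. For $m\ge3$, Eells and Ferreira \cite{EF91} showed that any
given class has a harmonic representative after a conformal change of $g$. More
recently, existence in all classes was proved for self-maps of round spheres
\cite{FHW} and for maps from the round $S^3$ to the round $S^2$ \cite{GMMS}.

\medskip\noindent
\textbf{Non-Existence Results.}
Eells and Wood \cite{EW76} proved that no map of degree one from a two-torus to
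a two-sphere is harmonic. This and the related obstructions surveyed in
\cite{EL88} use the complex structure of the domain. In higher dimensions,
Pohozaev identities give non-existence for Dirichlet problems on balls
\cite{KW84}. On a closed domain of dimension $m\ge3$ the infimum of the energy
in a class is often not attained, but this does not exclude unstable critical
points of large energy. We have found in the literature no example of a class
without harmonic representative for such a domain and a compact target with
empty or convex boundary.

\medskip
We construct such classes for all domains of dimension $m\ge3$ which satisfy
\begin{equation}\label{H}
\text{the harmonic one-forms of $(M,g)$ span $T^*_{p_0}M$ for some $p_0\in M$.}
\end{equation}
If $m$ classes in $H^1(M;\R)$ have a nonzero cup product, the wedge product of
their harmonic representatives cannot vanish identically. Thus \eqref{H} holds
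for \emph{every} metric on the torus $\T^m$, and for every metric on
$\T^m\#Y$ with $Y$ closed and orientable. Our main result reads as follows.

\begin{theorem}\label{th-main}
Let $m\ge3$. There are a number $b>0$ and a family of complete smooth metrics
$(G_R)_{R\ge R_*}$ on $\cN=\T^{m+1}\times\R^m$ with the following properties.
\begin{enumerate}
\item For every $b'>b$ the compact manifold
$\cN_{b'}=\T^{m+1}\times\overline B_{b'}$ has strictly convex boundary.
\item Let $(M,g)$ be a closed $m$-manifold satisfying \eqref{H}. There are a
homotopy class $\alpha$ of maps $M\to\cN$, a $C^\infty$-neighborhood
$\mathcal U$ of $g$ and $R_0\ge R_*$ such that, for all $g'\in\mathcal U$ and
$R\ge R_0$, the class $\alpha$ contains no harmonic map $(M,g')\to(\cN,G_R)$.
\end{enumerate}
\end{theorem}

Since $\cN$ deformation retracts onto $\cN_{b'}$, the theorem also gives a class
of maps into this compact aspherical target which has no harmonic
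representative. No bound on the energy or on the Morse index is assumed, and the
domain need not have any symmetry. By the two-dimensional existence theory,
three is the least dimension in which this can happen for an aspherical target.
The openness in $g$ shows that existence cannot be restored by choosing the
domain metric generically, or by a small conformal change.

\begin{corollary}\label{cor-flow}
In the situation of Theorem~\ref{th-main}, the harmonic map heat flow starting
from any smooth map in $\alpha$ stays in a compact set, and its gradient is
unbounded on the maximal interval of existence.
\end{corollary}

The factor $\R^m$ of the target is a cigar, that is, a half-cylinder closed by a
cap. The torus factor is made very large, which keeps the torus components of
any harmonic map close to fixed maps. Through a warping function these
components exert a prescribed potential on the component $y$ in the cigar, so
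that $y$ is almost a harmonic map with potential in the sense of \cite{FR97}. A
Pohozaev identity shows that, in one small ball, $y$ is close in $W^{1,2}$ to the
map $p/|p|$ onto a cross-section of the cylinder far from the cap. If $y$ is
smooth, it has to reach the cap for degree reasons, and so it has to cross a
long neck. We show that it does not have enough energy to do so.

Several ideas come from earlier work. Pohozaev identities are used to compare an
arbitrary critical point with a homogeneous one in \cite{KW84,KS84}. The role of
the shape of a rotationally symmetric target for the map $p/|p|$ was found in
\cite{JK83,Bal84}. Lemma~\ref{lem-null} adapts the null Lagrangian of Lin
\cite{Lin87}, and Lemma~\ref{lem-dim} follows his blow-up analysis
\cite{Lin99}.

\begin{remark}[Closed targets]
Theorem~\ref{th-main} answers the question for compact targets with strictly
convex boundary. It does not answer it for closed targets. One can embed
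$\cN_{b'}$ isometrically in a closed manifold, but our argument says nothing
about harmonic maps which leave $\cN_{b'}$.
\end{remark}

Section~\ref{sec-neck} treats harmonic maps into the cigar and bounds the length
of their necks. In Section~\ref{sec-sing} we construct the potential and prove a
local non-existence statement which is stable under perturbations.
Section~\ref{sec-main} defines the metrics $G_R$ and reduces
Theorem~\ref{th-main} to this statement. The Appendix contains an elementary
lemma on harmonic charts and the proof of Corollary~\ref{cor-flow}.

\section{Neck Analysis}\label{sec-neck}

The goal of this section is Proposition~\ref{prop-neck}. It says that, below a
certain energy density, a harmonic map which meets the cap cannot travel
arbitrarily far along the cylinder.

\subsection{Neck Framework}

Throughout, $m\ge3$, $g_0$ is the Euclidean metric of $\R^m$, $B_t(q)$ is an
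open Euclidean ball, $B_t=B_t(0)$, and $\sigma_m=|S^{m-1}|$. If $\omega_{m-2}$
is the volume of the unit ball of $\R^{m-2}$, then
\begin{equation}\label{eq-vol}
\sigma_m=2\pi\,\omega_{m-2}.
\end{equation}

Fix a smooth function $f$ on $[0,\infty)$ with $f(r)=r$ on $[0,\frac12]$,
$0<f'\le1$ on $[0,2)$ and $f=1$ on $[2,\infty)$. The \emph{cigar} $\cF$ is
$\R^m$ with the metric
\[
h=dr^2+f(r)^2\,d\theta^2,\qquad y=r\theta,\quad r=|y|,\quad\theta\in S^{m-1}.
\]
The spheres $\{r=\text{const}\ge2\}$ are totally geodesic unit spheres. The
smooth function $\chi(y)=\int_0^rf$ satisfies
\begin{equation}\label{eq-chi}
|d\chi|_h\le1,\qquad r-2\le\chi\le rf(r),\qquad\Hess\chi=f'(r)\,h .
\end{equation}
For a map $y$ from a subset of $\R^m$ to $\cF$ we write
\[
|\nabla y|_h^2=\sum_ah_y(\partial_ay,\partial_ay),\qquad
e(y;q,t)=t^{2-m}\int_{B_t(q)}|\nabla y|_h^2\,dp,\qquad
\cC(y)=\{p\,;\,|y(p)|\le2\}.
\]

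\begin{definition}
A pair $(g,y)$ is \emph{$\eps$-admissible} on an open set $\Omega\subset\R^m$ if
$g$ is a smooth metric with $\|g-g_0\|_{C^3(\Omega)}\le\eps$, the map
$y:(\Omega,g)\to\cF$ is smooth and harmonic, and
\[
e(y;q,t)\le3\sigma_m\qquad\text{whenever }B_t(q)\subset\Omega .
\]
An \emph{admissible sequence} on $\Omega$ consists of pairs $(g_j,y_j)$ which
are $\eps_j$-admissible on open sets $\Omega_j$, where $\eps_j\to0$ and every
compact subset of $\Omega$ lies in $\Omega_j$ for large $j$.
\end{definition}

Admissibility is preserved by the rescalings $p\mapsto q+tp$ with $t\le1$, the
pulled back metric being divided by $t^2$.

We use the $\eps$-regularity theorem for smooth harmonic maps \cite{Sch84}, in
which the target enters only through an upper curvature bound. There are
$\eps_0>0$ and $C$ such that, if $y:(B_t(q),g)\to\cF$ is harmonic, $t\le1$ and
$\|g-g_0\|_{C^3}\le\eps_0$, then
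\begin{equation}\label{eq-epsreg}
e(y;q,t)\le\eps_0\quad\Longrightarrow\quad
t^2\sup_{B_{t/2}(q)}|\nabla y|_h^2\le C\,e(y;q,t).
\end{equation}

Along a subsequence of an admissible sequence, the measures
$h(\partial_ay_j,\partial_by_j)\,dp$ converge to a positive semidefinite
matrix-valued measure $A$. Put $\mu=\tr A$. The stress-energy tensor of a smooth
harmonic map is divergence free, so that
\begin{equation}\label{eq-stat}
\dv(\mu\,\mathrm{Id}-2A)=0 .
\end{equation}
Testing with radial vector fields gives the monotonicity formula
\begin{equation}\label{eq-mono}
\frac{\mu(B_t(q))}{t^{m-2}}-\frac{\mu(B_{t'}(q))}{t'^{\,m-2}}
=2\int_{B_t(q)\setminus B_{t'}(q)}\frac{dA(p-q,p-q)}{|p-q|^m},\qquad t'<t .
\end{equation}
The density $\Theta(q)=\lim_{t\to0}t^{2-m}\mu(B_t(q))$ therefore exists and is
upper semicontinuous. By \eqref{eq-epsreg}, the \emph{concentration set}
\[
\Sigma=\{\Theta>0\}=\{\Theta\ge\eps_0\}
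\]
is closed in $\Omega$, and $|\nabla y_j|_h$ is locally uniformly bounded on
$\Omega\setminus\Sigma$.

\subsection{Absence of Concentration in Codimension Two}

By \eqref{eq-vol}, a harmonic two-sphere of energy $8\pi$ concentrating along an
$(m-2)$-plane has density $4\sigma_m$. This explains the constant $3\sigma_m$ in
the definition above.

\begin{lemma}\label{lem-dim}
The concentration set of an admissible sequence has Hausdorff dimension at most
$m-3$.
\end{lemma}

\begin{proof}
By a diagonal argument, every blow-up limit of $A$ at a point of $\Sigma$ is the
limit of an admissible sequence on $\R^m$. By \eqref{eq-mono} it satisfies
$Ap=0$, and then \eqref{eq-stat} shows that its trace is a cone. We apply the
Almgren--Federer stratification, which uses only monotonicity and upper
semicontinuity of densities; see \cite[\S3.3--3.4]{Sim96}, \cite{Whi97} and, for
limit measures, \cite{Lin99}. For each blow-up limit, the set
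$V=\{q\,;\,\Theta(q)=\Theta(0)\}$ is a linear subspace. The points of $\Sigma$
at which all blow-up limits have $\dim V\le m-3$ form a set of dimension at most
$m-3$.

It is thus enough to rule out an admissible sequence on $\R^m$ whose limit is a
cone with $\Theta=\Theta(0)\ge\eps_0$ on $\{0\}\times\R^{m-2}$. Write
$p=(p',p'')\in\R^2\times\R^{m-2}$. For $q\in\{0\}\times\R^{m-2}$ the function
$t^{2-m}\mu(B_t(q))$ has the same limit at $0$ and at $\infty$. Hence
$A(p-q)=0$ by \eqref{eq-mono}, and so $Aq=0$. This means that the derivatives
$\nabla''y_j$ with respect to $p''$ tend to zero in $L^2_{loc}$.

By the weak $L^1$ estimate for the maximal function, there are points $p_j''$
with $|p_j''|<1$ such that
\begin{equation}\label{eq-max}
\sup_{0<t\le1}\ t^{2-m}\int_{\{|p'|<2,\ |p''-p_j''|<t\}}|\nabla''y_j|_h^2
\longrightarrow0 .
\end{equation}
Among the pairs $(p',t)$ with $|p'|<1$, $0<t\le1$ and
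$e(y_j;(p',p_j''),t)\ge\eps_0/2$, choose one, $(p_j',t_j)$, which minimizes
$t/(1-|p'|)$. For fixed $t$ the pair $(0,t)$ is a competitor when $j$ is large.
The minimum is then attained because $y_j$ is smooth, and it tends to zero. The
maps
\[
\tilde y_j(p)=y_j\big((p_j',p_j'')+t_jp\big)
\]
form an admissible sequence on $\R^m$. They satisfy
$e(\tilde y_j;0,1)\ge\eps_0/2$, and $\nabla''\tilde y_j\to0$ in $L^2_{loc}$ by
\eqref{eq-max}. In view of \eqref{eq-stat}, the limit measure of a subsequence
has the form $\nu\otimes dp''$, where $\nu\ne0$ is a measure on $\R^2$. Letting
$t\to\infty$ in the bound $e\le3\sigma_m$ and using \eqref{eq-vol}, we obtain
\begin{equation}\label{eq-6pi}
0<\nu(\R^2)\le6\pi .
\end{equation}

By minimality, $e(\tilde y_j;(p',0),\frac12)<\eps_0/2$ for $p'$ in any bounded
set and $j$ large. By \eqref{eq-epsreg} the gradients are locally bounded on
$\R^2\times\{|p''|<\frac14\}$. There a subsequence converges in $C^1_{loc}$ to a
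harmonic map $y_*(p')$, with values either in $\cF$ or, after translations in
$r$, in the cylinder $\R\times S^{m-1}$. We have $\nu=|\nabla y_*|^2dp'$.

The function $\chi\circ y_*$, or $r\circ y_*$ in the case of the cylinder, is
subharmonic on $\R^2$ with finite Dirichlet integral. It is therefore constant.
Since $y_*$ is not constant, \eqref{eq-chi} shows that it takes values in a
totally geodesic unit sphere. By \cite{SU81} it extends to a nonconstant
harmonic map $S^2\to S^{m-1}$. Such a map is a branched minimal immersion, so it
has area at least $4\pi$ and energy at least $8\pi$. This contradicts
\eqref{eq-6pi}.
\end{proof}

We write $\avg_B$ for the mean value over a ball $B$.

\begin{lemma}\label{lem-cover}
There are $\eps_1\in(0,\eps_0)$, $K_0>2$ and $c_0\in(0,\frac12)$ with the
following property. Let $(g,y)$ be $\eps_1$-admissible on $B_2$ with
$\avg_{B_1}\chi\circ y>K_0$. Then $\cC(y)\cap\overline B_1$ is covered by
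finitely many balls $B_{t_i}(q_i)$ such that
\[
q_i\in\cC(y),\qquad c_0\le t_i\le\tfrac12,\qquad\sum_it_i^{m-2}\le\tfrac12 .
\]
\end{lemma}

\begin{proof}
Otherwise there is an admissible sequence on $B_2$ with
$\avg_{B_1}\chi\circ y_j\to\infty$ for which no such cover exists with
$c_0=1/j$. Pass to a subsequence with concentration set $\Sigma$. By
Lemma~\ref{lem-dim}, the compact set $\Sigma\cap\overline B_1$ is covered by
finitely many open balls of radii $s_i\le\frac14$ with
$\sum(2s_i)^{m-2}\le\frac12$.

Near the uncovered part of $\overline B_1$ the functions $\chi\circ y_j$ have
uniformly bounded gradients. By the Poincar\'e inequality,
$\chi\circ y_j-\avg_{B_1}\chi\circ y_j$ is bounded in $L^2(B_2)$. Hence
$\chi\circ y_j\to\infty$ uniformly on the uncovered part, and for large $j$ the
balls cover $\cC(y_j)\cap\overline B_1$. Discard the balls which miss this set.
Replace each of the others by a ball of twice the radius, centered at one of its
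points in the set. For large $j$ this is a cover of the excluded kind.
\end{proof}

\subsection{A Bound on the Length of the Necks}

\begin{proposition}\label{prop-neck}
There is a constant $K>2$ with the following property. Let $(g,y)$ be
$\eps_1$-admissible on $B_1$ and smooth up to the boundary. If
$\cC(y)\subset B_{1/8}$ and $|y|\ge K$ on $\partial B_1$, then
$\cC(y)=\emptyset$.
\end{proposition}

\begin{proof}
Suppose that the compact set $\cC=\cC(y)$ is not empty. Put $H=\chi\circ y$ and
\[
\mathfrak m(t)=\sup_{q\in\cC}\ t^{2-m}\int_{\cC\cap B_t(q)}|\nabla y|_h^2
\le3\sigma_m,\qquad0<t\le\tfrac14 .
\]
Let $t_0$ be the largest $t\in(0,\frac14]$ for which
$\avg_{B_t(q)}H\le K_0$ at some $q\in\cC$, and let $q_0$ be such a point. These
exist because $H\le2<K_0$ on $\cC$.

\smallskip\noindent
\textbf{Claim:}
$\displaystyle\int_{t_0}^{1/4}\mathfrak m(t)\,\frac{dt}t\le3\sigma_m\log(1/c_0)$.

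\smallskip
For $t_0<t\le\frac14$ and $q\in\cC$, apply Lemma~\ref{lem-cover} to the rescaled
ball $B_{2t}(q)$. This gives
\[
\mathfrak m(t)\le\tfrac12\sup_{c_0t\le t'\le t}\mathfrak m(t').
\]
By induction on $i\ge0$ we get $\mathfrak m(t)\le2^{-i-1}\,3\sigma_m$ for
$c_0^{-i}t_0<t\le\frac14$. Summing over $i$ proves the claim.

\smallskip
By \eqref{eq-chi}, we have $0\le\Delta_gH\le C|\nabla y|_h^2\,\mathbf 1_\cC$ in
$B_1$ and $H\ge K-2$ on $\partial B_1$. The Dirichlet Green function of
$\Delta_g$ in $B_1$ is at most $C|p-q|^{2-m}$ \cite{GW82}. Its mean over
$q\in B_{t_0}(q_0)$ is therefore at most $C\max(t_0,|p-q_0|)^{2-m}$. Since
$\cC\subset B_{1/4}(q_0)$, we obtain
\[
\begin{aligned}
K_0\ge\avg_{B_{t_0}(q_0)}H
&\ge K-2-C\int_\cC\max(t_0,|p-q_0|)^{2-m}\,|\nabla y|_h^2\,dp\\
&\ge K-2-C\Big(\mathfrak m(\tfrac14)
+(m-2)\int_{t_0}^{1/4}\mathfrak m(t)\,\frac{dt}t\Big).
\end{aligned}
\]
By the claim, the last bracket is bounded independently of $y$ and $K$. This is
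a contradiction if $K$ is large.
\end{proof}

\section{Stability of the Singularity}\label{sec-sing}

We now construct a potential for which the equation of harmonic maps with
potential has no smooth solution in $B_4$ with values in a fixed ball of $\cF$.
No boundary condition is imposed, and the conclusion survives small
perturbations of the equation.

\subsection{Construction of the Potential}

Fix $L=\max(K+1,6)$. On the domain write $\rho=|p|$ and $n=p/\rho$. Points of
$\cF=\R^m$ are added and subtracted as vectors. A norm without subscript is
Euclidean, and $h_y$ denotes the metric at $y$. On $\{|y|\le L+2\}$ the metric
$h$ is comparable to the Euclidean one and has bounded derivatives.

Choose $\delta\in(0,\frac13)$ and a smooth nonincreasing function $S$ with $S=L$
on $[0,3\delta]$ and $S=0$ on $[1,\infty)$. Put
\[
s(p)=S(\rho)\,n,\qquad Y(p)=(p\cdot\nabla)s=\rho\,S'(\rho)\,n .
\]
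Since $\int_0^1d\rho/\rho=\infty$, by taking $\delta$ small we can make
$|\rho S'|$ so small that
\begin{equation}\label{eq-slow}
\big|Dh_y[Y(p)](\xi,\xi)\big|\le\tfrac12\,h_y(\xi,\xi)
\qquad\text{for all $p$, all $\xi$ and all }|y|\le L+2 .
\end{equation}
On $0<\rho\le3\delta$ the map $s=Ln$ is harmonic, with
$|\nabla s|_h^2=|\nabla n|^2=(m-1)/\rho^2$. Hence the covector field
$\beta=h_s(\tau_{g_0}(s),\cdot)$ is smooth and supported in
$\{3\delta\le\rho\le1\}$.

Let $\gamma(\rho)$ be smooth and nondecreasing, with $\gamma=0$ on
$[0,\delta]$, $\gamma>0$ on $(\delta,\infty)$ and $\gamma=1$ on
$[2\delta,\infty)$. For $\Lambda\ge1$ define
\begin{equation}\label{eq-P}
P(p,y)=\Lambda\,\gamma(\rho)\,|y-s(p)|^2+2\,\beta(p)\cdot\big(y-s(p)\big).
\end{equation}
This function is smooth on $\R^m\times\cF$. It vanishes for $\rho\le\delta$ and
equals $\Lambda|y|^2$ for $\rho\ge1$.

\begin{definition}
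A \emph{$(\Lambda,\eps)$-solution} consists of a smooth metric $g$ on
$\overline B_4$ with $\|g-g_0\|_{C^3}\le\eps$ and a smooth map
$y:\overline B_4\to\cF$ with $|y|\le L+2$, such that
\[
\tau_g(y)=\tfrac12\grad_yP(p,y)+\err,\qquad
\|\err\|_{L^m(B_4)}\le\eps,\qquad\err=0\ \text{ on }B_{\delta/2}.
\]
Here $\grad_y$ is the gradient with respect to $h$.
\end{definition}

\begin{theorem}\label{th-local}
There are $\Lambda\ge\max|\beta|$ and $\eps>0$ for which no
$(\Lambda,\eps)$-solution exists.
\end{theorem}

In the rest of this section, $c>0$ and $C$ are independent of $\Lambda$, $\eps$
and the solution, while $C_\Lambda$ may depend on $\Lambda$. We assume that
$\Lambda$ is large, that $\eps\le1/\Lambda$, and that $(g,y)$ is a
$(\Lambda,\eps)$-solution. We write $w=y-s$ and $r=|y|$.

Fix a cutoff $\psi=1-\lambda(\rho)^2$, where $\lambda$ is smooth,
$0\le\lambda\le1$, $\lambda=0$ on $[0,2\delta]$ and $\lambda=1$ on
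$[3\delta,\infty)$. Then $|\psi'|\le C\sqrt{1-\psi}$ and $1-\psi\le\gamma$. We
will estimate the three quantities
\[
\cA=\int\psi\,\big(|\nabla y|_h^2-|\nabla n|^2\big),\qquad
\cB=\int_{B_2}(1-\psi)\,|\nabla w|^2,\qquad
\cD=\int_{B_2}\gamma\,|w|^2 .
\]

\subsection{Energy Control in the Outer Annulus}

\begin{lemma}\label{lem-outer}
There holds
$\displaystyle\int_{B_3\setminus B_2}\big(|\nabla y|_h^2+\Lambda|y|^2\big)
\le C/\Lambda$.
\end{lemma}

\begin{proof}
Let $H=\chi\circ y$, so that $0\le H\le L+2$. On $1<\rho<4$ the equation and
\eqref{eq-chi} give
\begin{equation}\label{eq-sub}
\Delta_gH=f'(r)|dy|_g^2+\Lambda\,rf(r)+d\chi(\err)
\ge f'(r)|dy|_g^2+\Lambda H-C|\err| .
\end{equation}
Multiply by a cutoff function and integrate by parts twice. This gives
$\int_{\{5/4<\rho<15/4\}}H\le C/\Lambda$. Since $\Delta_gH\ge-C|\err|$, the
local maximum principle \cite[Theorem 9.20]{GT} yields $H\le C/\Lambda$ on
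$\{\frac32<\rho<\frac72\}$. For large $\Lambda$ we thus have $r\le\frac12$ on
this annulus, and so $f'(r)=1$ and $H=|y|^2/2$ there. Testing \eqref{eq-sub}
once more, with a cutoff supported in this annulus, proves the lemma.
\end{proof}

\subsection{A Lower Bound for the Energy of the Core}

\begin{lemma}\label{lem-null}
There holds
$\displaystyle\cA\ge\frac12\int\psi\,|\nabla r|^2-C\cD-C\sqrt{\cB\cD}$.
\end{lemma}

\begin{proof}
For a vector field $U\in W^{1,2}_{loc}\cap L^\infty$ consider the null
Lagrangian
\[
N(U)=(\dv U)^2-\tr\big((\nabla U)^2\big)
=\dv\big(U\dv U-(U\cdot\nabla)U\big).
\]
One has $N(n)=(m-2)|\nabla n|^2$. Let $a=\cos\frac{r-L}2$ where $|r-L|\le\pi$
and $a=0$ elsewhere. Put $U=a\theta$, where $\theta=y/|y|$. This field is
Lipschitz. Where $a>0$ we have $r>L-\pi>2$, and hence
$|\nabla y|_h^2=|\nabla r|^2+|\nabla\theta|^2$.

\smallskip\noindent
\textbf{Claim:} Almost everywhere,
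$N(U)\le(m-2)\big(|\nabla y|_h^2-\frac12|\nabla r|^2\big)$.

\smallskip
Almost everywhere on $\{a=0\}$ we have $\nabla U=0$, and the claim is clear.
Where $a>0$,
\[
N(U)=a^2N(\theta)
+2a\,\nabla a\cdot\big(\theta\dv\theta-(\theta\cdot\nabla)\theta\big).
\]
At a given point choose an orthonormal basis with last vector $\theta$. The last
row of the matrix $(\partial_j\theta_i)$ then vanishes. Let $T$ be its upper
left block of size $m-1$, and let $v=(\theta\cdot\nabla)\theta\perp\theta$ be
its last column. Then $|\nabla\theta|^2=|T|^2+|v|^2$. Splitting $T$ into its
symmetric and antisymmetric parts gives
\[
N(\theta)=(\tr T)^2-\tr(T^2)\le(m-2)|T|^2 .
\]
Moreover,
\[
|\theta\dv\theta-v|^2=(\tr T)^2+|v|^2\le(m-1)|\nabla\theta|^2,\qquad
|\nabla a|^2=\tfrac14(1-a^2)|\nabla r|^2 .
\]
Therefore
\[
\begin{aligned}
N(U)&\le(m-2)\,a^2|\nabla\theta|^2
+\sqrt{(m-1)(1-a^2)}\;|\nabla r|\,|\nabla\theta|\\
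&\le(m-2)|\nabla\theta|^2+\frac{m-1}{4(m-2)}\,|\nabla r|^2 .
\end{aligned}
\]
The last coefficient is at most $(m-2)/2$ for $m\ge3$. This proves the claim.

\smallskip
Put $W=U-n$. In the sense of distributions,
\[
N(U)-N(n)=\dv\big(2W\dv n-2(W\cdot\nabla)n+W\dv W-(W\cdot\nabla)W\big).
\]
Since $n\cdot(W\cdot\nabla)n=0$, the claim gives
\begin{equation}\label{eq-null}
(m-2)\Big(\cA-\frac12\int\psi|\nabla r|^2\Big)
\ge-C\int|\psi'|\,\big(|n\cdot W|+|W|\,|\nabla W|\big).
\end{equation}
On the support of $\psi'$ we have $s=Ln$. The field $U$ is a Lipschitz function
of $y$, which is smooth near $\{r=L\}$ and takes the value $n$ at $y=s$. Hence
$|W|\le C|w|$ and $|\nabla W|\le C(|\nabla w|+|w|)$ there. Finally,
\[
2\,n\cdot W=a^2-1-|W|^2\qquad\text{and}\qquad
1-a^2\le\tfrac14(r-L)^2\le\tfrac14|w|^2 .
\]
So the last integral in \eqref{eq-null} is at most
$C\int|\psi'|(|w|^2+|w||\nabla w|)\le C\cD+C\sqrt{\cB\cD}$.
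\end{proof}

\subsection{The Pohozaev Identity Relative to the Singular Map}

\begin{lemma}\label{lem-poho}
There holds
\[
(m-2)\cA+c\,\cB+(m\Lambda-C)\,\cD
\le\frac C\Lambda+C_\Lambda\,\eps\Big(1+\int_{B_2}|\nabla y|_h^2\Big).
\]
\end{lemma}

\begin{proof}
Let $X=\eta(\rho)\,p$, where $\eta$ is smooth, $\eta=1$ on $[0,2]$ and $\eta=0$
on $[3,\infty)$. Let $\Phi_t$ be the flow of $X$, and put
\[
y_t=s+w\circ\Phi_t^{-1},\qquad
I(y)=\int_{B_4}\big(|\nabla y|_h^2+P(p,y)\big)\,dp .
\]
Near the origin $\Phi_t$ is a dilation and $s$ is homogeneous of degree zero, so
$y_t=y\circ\Phi_t^{-1}$ there. Thus $y_t$ is a smooth variation of $y$,
supported in $\overline B_3$, with initial velocity $Z=Y-(X\cdot\nabla)y$.

\smallskip\noindent
\textbf{Claim 1:}
$\displaystyle\Big|\frac d{dt}\Big|_{t=0}I(y_t)\Big|
\le C_\Lambda\,\eps\Big(1+\int_{B_3}|\nabla y|_h^2\Big)$.

\smallskip
Let $I_g$ be the same functional formed with the metric $g$. By the equation,
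its first variation is $-2\int h(\err,Z)\,d\mathrm{vol}_g$, which obeys the
stated bound. The difference of the two functionals has the form
\[
I_g(y)-I(y)=\int k^{ab}\,h(\partial_ay,\partial_by)+k\,P(p,y),\qquad
\|k^{ab}\|_{C^1}+\|k\|_{C^0}\le C\eps .
\]
Its first variation in the direction of the fixed smooth field $Y$ obeys the
bound. In the direction $(X\cdot\nabla)y$ its first variation is
\[
\int k^{ab}\Big(X\cdot\nabla\big[h(\partial_ay,\partial_by)\big]
+2\,\partial_aX^c\,h(\partial_cy,\partial_by)\Big)
+k\,\partial_yP\cdot(X\cdot\nabla)y .
\]
After an integration by parts in the first term, this obeys the bound as well.
Claim 1 follows.

\smallskip
For $p\neq0$, $w\in\R^m$ and an $m\times m$ matrix $\xi$, define
\[
\begin{aligned}
\cR(p,w,\xi)&=h_{s+w}(\nabla s+\xi,\nabla s+\xi)-h_s(\nabla s,\nabla s)
-2h_s(\nabla s,\xi)-Dh_s[w](\nabla s,\nabla s)\\
&=h_{s+w}(\xi,\xi)+2(h_{s+w}-h_s)(\nabla s,\xi)
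+\big(h_{s+w}-h_s-Dh_s[w]\big)(\nabla s,\nabla s).
\end{aligned}
\]
By the definition of the tension field, every $C^1$ map $w$ satisfies, away from
the origin,
\begin{equation}\label{eq-lin}
2h_s(\nabla s,\nabla w)+Dh_s[w](\nabla s,\nabla s)=\dv V-2\beta\cdot w,
\qquad V_a=2h_s(\partial_as,w).
\end{equation}
Here $V=0$ for $\rho\ge1$. For $\rho\le3\delta$ we have $V\cdot n=0$, because
$\partial_\rho s=0$. So no boundary terms arise when \eqref{eq-lin} is
integrated, and the linear term of \eqref{eq-P} cancels. With $w_t=y_t-s$ we get
\begin{equation}\label{eq-I}
I(y_t)=\int_{B_4}|\nabla s|_h^2
+\int_{B_4}\big(\cR(p,w_t,\nabla w_t)+\Lambda\gamma|w_t|^2\big).
\end{equation}
For the same reason, and because $\psi$ is radial,
\begin{equation}\label{eq-psiR}
\int\psi\,\cR(p,w,\nabla w)=\cA .
\end{equation}
Changing variables by $\Phi_t$ in \eqref{eq-I}, we obtain
\begin{equation}\label{eq-dI}
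\frac d{dt}\Big|_{t=0}I(y_t)=\int_{B_3}\big(J+\Lambda\dv(\gamma X)\,|w|^2\big),
\end{equation}
where
\[
J=\frac d{dt}\Big|_{t=0}\Big[\cR\big(\Phi_t(p),w,\nabla w\,(D\Phi_t)^{-1}\big)
\det D\Phi_t\Big].
\]

\smallskip\noindent
\textbf{Claim 2:} We have $J=(m-2)\cR$ for $\rho<3\delta$,
$J\ge c|\nabla w|^2-C|w|^2$ for $2\delta\le\rho<2$, and
$|J|\le C|\nabla y|_h^2$ for $2\le\rho\le3$.

\smallskip
For $\rho<3\delta$ and small $t$, the homogeneity of $s$ shows that the
expression in square brackets equals $e^{(m-2)t}\cR$. This gives the first
assertion, and it justifies the differentiation under the integral near the
origin.

For $2\delta\le\rho<2$ we have
$J=m\cR+p\cdot\partial_p\cR-\nabla w\cdot\partial_\xi\cR$. By \eqref{eq-slow},
the term $h_{s+w}(\xi,\xi)$ of $\cR$ contributes
\[
(m-2)\,h_y(\nabla w,\nabla w)+Dh_y[Y](\nabla w,\nabla w)
\ge\tfrac12\,h_y(\nabla w,\nabla w).
\]
By Taylor's formula, the other two terms contribute at most
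$C(|w||\nabla w|+|w|^2)$ in absolute value. This gives the second assertion. The
third holds because $s=0$ for $\rho\ge1$.

\smallskip
Write $J=\psi J+(1-\psi)J$. Claim 2 and \eqref{eq-psiR} give
\[
\int_{B_2}J\ge(m-2)\cA+c\,\cB-C\cD .
\]
On $B_2$ we have $\dv(\gamma X)=m\gamma+\rho\gamma'\ge m\gamma$. By Claim 2 and
Lemma~\ref{lem-outer}, the annulus $B_3\setminus B_2$ contributes $O(1/\Lambda)$
to \eqref{eq-dI}. The lemma now follows from Claim 1.
\end{proof}

\subsection{Local Non-Existence}

\begin{proof}[Proof of Theorem~\ref{th-local}]
If the theorem fails, there are $(\Lambda_j,\eps_j)$-solutions $(g_j,y_j)$ with
$\Lambda_j\to\infty$ and $(1+C_{\Lambda_j})\,\eps_j\le1/\Lambda_j$.

\smallskip\noindent
\textbf{Claim:} Along a subsequence, $y_j\to Ln$ in $L^2(B_{2\delta})$ and
$|\nabla y_j|_h^2\to|\nabla n|^2$ in $L^1(B_{2\delta})$.

\smallskip
From the definitions, $\cA_j\ge-C$ and
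$\int_{B_2}|\nabla y_j|_h^2\le\cA_j+C\cB_j+C$. Hence the last term in
Lemma~\ref{lem-poho} can be absorbed, and the energies on $B_2$ are bounded. The
right-hand side in that lemma therefore tends to zero. Combining it with
Lemma~\ref{lem-null} and Young's inequality, we find
\[
\int\psi\,|\nabla r_j|^2+\cB_j+\cD_j\longrightarrow0,\qquad
\limsup_j\cA_j\le0 .
\]
Let $y_\infty$ be the weak $W^{1,2}(B_2)$ limit of a subsequence. It equals $s$
on $\delta<\rho<2$, and $|y_\infty|$ is constant on $B_{2\delta}$. Thus
$y_\infty=L\theta_\infty$ on $B_{3\delta}$, where
$\theta_\infty\in W^{1,2}(B_{3\delta},S^{m-1})$ equals $n$ for $\rho>\delta$. By
lower semicontinuity,
\begin{equation}\label{eq-lsc}
\int\psi|\nabla\theta_\infty|^2\le\liminf_j\int\psi|\nabla y_j|_h^2
\le\limsup_j\int\psi|\nabla y_j|_h^2\le\int\psi|\nabla n|^2 .
\end{equation}

The map $n$ minimizes the energy among $S^{m-1}$-valued maps of a ball with the
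same boundary values \cite{BCL86,Lin87}. So equality holds throughout
\eqref{eq-lsc}, and $\theta_\infty$ is minimizing in $B_{2\delta}$. By
\cite{ScU82,Mor66} it is real analytic outside a closed set of dimension at most
$m-3$, and the complement of such a set is connected. Since $\theta_\infty=n$ on
an open set, $\theta_\infty=n$ almost everywhere. Finally,
$\sqrt\psi\,h_{y_j}^{1/2}\nabla y_j$ converges weakly in $L^2$, and by
\eqref{eq-lsc} the norms converge to the norm of the limit. The convergence is
therefore strong, which proves the claim.

\smallskip
On $B_{\delta/2}$ both $P$ and $\err_j$ vanish, so $y_j$ is harmonic there. By
the claim and \eqref{eq-epsreg},
\begin{equation}\label{eq-unif}
y_j\to Ln\qquad\text{locally uniformly in }B_{\delta/2}\setminus\{0\}.
\end{equation}
Fix $t_*\in(0,\delta/8)$ with $2(1+4t_*/\delta)^{m-2}<3$. Note that
\[
\int_{B_t}|\nabla n|^2=\frac{m-1}{m-2}\,\sigma_m\,t^{m-2}\le2\sigma_m\,t^{m-2}.
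\]
Since $g_j\to g_0$ in $C^3$, the monotonicity formula for $y_j$ and the claim
give, uniformly over all balls $B_t(q)\subset B_{t_*}$,
\[
e(y_j;q,t)\le(1+o(1))\,e(y_j;q,\delta/4)
\le(1+o(1))\,2\sigma_m\,(1+4t_*/\delta)^{m-2}.
\]
For large $j$ the right-hand side is less than $3\sigma_m$. After rescaling
$B_{t_*}$ to $B_1$, the pair $(g_j,y_j)$ is thus $\eps_1$-admissible. By
\eqref{eq-unif} and $L>K$, it satisfies the other assumptions of
Proposition~\ref{prop-neck} as well.

It follows that $|y_j|>2$ on $\overline B_{t_*}$. So $y_j/|y_j|$ is a continuous
map $\overline B_{t_*}\to S^{m-1}$. By \eqref{eq-unif} its restriction to the
boundary has degree one, which is impossible.
\end{proof}

\section{Proof of Main Theorem \ref{th-main}}\label{sec-main}

Fix $\Lambda$ and $\eps$ as in Theorem~\ref{th-local}. They do not depend on
$(M,g)$. Let $\T^m=\R^m/(8\Z)^m$. Since $P$ is independent of $p$ for $|p|\ge1$,
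its restriction to $[-4,4]^m\times\cF$ defines a smooth function on
$\T^m\times\cF$, again denoted by $P$. As $\gamma=1$ on the support of $\beta$
and $\Lambda\ge\max|\beta|$, this function is bounded below and satisfies
\begin{equation}\label{eq-drP}
\partial_rP=2\Lambda\gamma\,(r-s\cdot\theta)+2\beta\cdot\theta\ge0
\qquad\text{for }r\ge L+1 .
\end{equation}

Put $b=L+2$. Choose a smooth function $\kappa$ with $\kappa=1$ on $[0,b]$ and
$\kappa'>0$ on $(b,\infty)$, and choose $R_*\ge1$ with $R_*^2+\inf P>0$. For
$R\ge R_*$ we equip
\[
\cN=\T^m\times(\R/8\Z)\times\R^m\ni(x,z,y)
\]
with the complete smooth metric
\[
G_R=dr^2+\kappa(r)^2\Big(f(r)^2d\theta^2+R^2|dx|^2
+\big(R^2+P(x,y)\big)\,dz^2\Big).
\]

\begin{proof}[Proof of Theorem~\ref{th-main}]
The Hessian of $r$ vanishes on $\partial_r$. On the level sets of $r$ it is half
the $r$-derivative of the induced metrics. By \eqref{eq-drP} it is positive
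definite on the level sets with $r>b$. This proves the first assertion.

Let $(M,g)$ satisfy \eqref{H}. Put $D=4+4\sqrt m$, and let $\eps'\in(0,\eps)$ be
a small number, to be fixed below in terms of $P$ and $\eps$ only.
Lemma~\ref{lem-chart} provides a homotopy class of maps $M\to\T^m$, an integer
$k$ and a neighborhood $\mathcal U$ of $g$. For each $g'\in\mathcal U$ the class
contains a harmonic map $\varphi=(\varphi^1,\dots,\varphi^m)$ with a local lift
$\xi$, which is a chart onto a neighborhood of $\overline B_D$ and satisfies
\begin{equation}\label{eq-chart}
\|k^2\,\xi_*g'-g_0\|_{C^3(\overline B_D)}<\eps' .
\end{equation}
Let $\alpha$ be the homotopy class of $(\varphi,\varphi^1,0):M\to\cN$. It is
nontrivial, because $d\varphi^1$ is a nonzero harmonic form.

Suppose that $u=(x,z,y):(M,g')\to(\cN,G_R)$ is a harmonic map in $\alpha$.
Below, $C$ is independent of $u$ and $R$. After shrinking $\mathcal U$, it is
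also independent of $g'$.

\smallskip\noindent
\textbf{Claim 1:} $|y|\le L+2$ on $M$.

\smallskip
The function $r\circ u$ is subharmonic where it exceeds $b$. If its maximum
exceeds $b$, it is constant by the strong maximum principle. Then $du$ is
tangent to a level set and $\tr\Hess r(du,du)=0$. So $du=0$, contradicting the
nontriviality of $\alpha$.

\smallskip
On $\{r\le b\}$ we have $\kappa=1$ and $\kappa'=0$. The harmonic map equations
therefore read
\begin{align}
\dv_{g'}\big((R^2+P(x,y))\,dz\big)&=0,\label{eq-z}\\
2R^2\,\Delta_{g'}x&=|dz|_{g'}^2\,\partial_xP(x,y),\label{eq-x}\\
2\,\tau_{g'}(y)&=|dz|_{g'}^2\,\grad_yP(x,y),\label{eq-y}
\end{align}
where $y$ is regarded as a map into $\cF$. The essential point is that no
derivative of $y$ is needed to estimate the solutions of \eqref{eq-z} and
\eqref{eq-x}. Since $u\in\alpha$, we can write $z=\varphi^1+\zeta$ and
$x=\varphi+v$ with smooth maps $\zeta:M\to\R$ and $v:M\to\R^m$. We may assume
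that the mean value $\bar v$ of $v$ lies in $[-4,4]^m$.

\smallskip\noindent
\textbf{Claim 2:} For large $R$,
$\ \|d\zeta\|_{L^{4m}(M)}+\|v-\bar v\|_{L^\infty(M)}\le CR^{-2}$.

\smallskip
By Claim 1, $P(x,y)$ and $\partial_xP(x,y)$ are bounded. Equation \eqref{eq-z}
can be written as
\[
\Delta_{g'}\zeta=-R^{-2}\dv_{g'}\big(P(x,y)\,(d\varphi^1+d\zeta)\big).
\]
The Calder\'on--Zygmund estimate on $M$ gives
$\|d\zeta\|_{L^{4m}}\le CR^{-2}(1+\|d\zeta\|_{L^{4m}})$. For large $R$ this
yields the first bound. By \eqref{eq-x} we then have
$\|\Delta_{g'}v\|_{L^{2m}}\le CR^{-2}$. The second bound follows from the
$W^{2,2m}$ estimate and the Sobolev embedding.

\smallskip
We now use the coordinates $p=\xi+\bar v$ and the metric $\hat g=k^2g'$. Since
$|\bar v|\le4\sqrt m$, these coordinates cover $\overline B_4$, and there
$\|\hat g-g_0\|_{C^3}<\eps'$ by \eqref{eq-chart}. On this ball we have
$dz=dp^1+d\zeta$, and $x$ is within distance $CR^{-2}$ of $p$ in $\T^m$.
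Equation \eqref{eq-y} is invariant under constant rescalings of the metric, so
it becomes
\[
\tau_{\hat g}(y)=\tfrac12\grad_yP(p,y)+\err,\qquad
\err=\tfrac12\big(|dz|_{\hat g}^2\,\grad_yP(x,y)-\grad_yP(p,y)\big).
\]
By Claim 2,
\[
\|\err\|_{L^m(B_4)}\le C_1\eps'+CR^{-2},
\]
where $C_1$ depends only on $P$ and $h$. Moreover, $P(\cdot,y)$ vanishes on
$B_\delta$, so $\err=0$ on $B_{\delta/2}$ as soon as $CR^{-2}<\delta/2$.

Fix $\eps'$ so that $C_1\eps'\le\eps/2$, and then take $R_0$ large. For
$R\ge R_0$ the pair $(\hat g,y)$ is a $(\Lambda,\eps)$-solution. This
contradicts Theorem~\ref{th-local}.
\end{proof}

\section{Appendix}

\subsection{Almost Euclidean Harmonic Charts}

\begin{lemma}\label{lem-chart}
Let $(M,g)$ satisfy \eqref{H}, and let $D,\eps'>0$. There are an integer
$k\ge1$, a homotopy class of maps $M\to\T^m$ and a $C^\infty$-neighborhood
$\mathcal U$ of $g$ with the following property. For every $g'\in\mathcal U$ the
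class contains a $g'$-harmonic map with a local lift $\xi$, which is a
diffeomorphism from an open subset of $M$ onto a neighborhood of
$\overline B_D$ and satisfies \eqref{eq-chart}.
\end{lemma}

\begin{proof}
Choose harmonic one-forms $\vartheta=(\vartheta^1,\dots,\vartheta^m)$ which are
orthonormal at $p_0$. The harmonic one-forms with periods in $8\Z$ form a
lattice of full rank in the finite-dimensional space of all harmonic one-forms.
Hence there are $m$-tuples of harmonic forms $\vartheta_k$, converging to
$\vartheta$ in $C^\infty$, such that $k\vartheta_k$ has periods in $(8\Z)^m$.
The maps
\[
\varphi_k=k\int_{p_0}\vartheta_k:M\to\T^m
\]
are harmonic.

The local primitives of $\vartheta_k$ which vanish at $p_0$ converge smoothly to
a chart in which $g(p_0)=g_0$. Let $\xi_k$ be $k$ times these primitives. For
large $k$ the map $\xi_k$ is a chart onto a neighborhood of $\overline B_D$ and
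lifts $\varphi_k$. Moreover, $k^2(\xi_k)_*g\to g_0$ in
$C^\infty(\overline B_D)$. Fix $k$ so that \eqref{eq-chart} holds for $g$.

The harmonic representative of a cohomology class depends continuously on the
metric in the $C^\infty$ topology. The conclusion therefore persists for all
$g'$ near $g$.
\end{proof}

\subsection{The Heat Flow}

\begin{proof}[Proof of Corollary~\ref{cor-flow}]
Let $u_t$ be the maximal smooth solution, and choose $b'>b$ with
$u_0(M)\subset\cN_{b'}$. The function $r\circ u_t$ is a subsolution of the heat
equation where it exceeds $b$. Hence $u_t(M)\subset\cN_{b'}$ for all $t$.

Suppose that $|du_t|$ is uniformly bounded. By parabolic regularity the flow
then exists for all times, with uniform bounds on all derivatives. Since
$\int_0^\infty\int_M|\tau_{g'}(u_t)|^2<\infty$, a sequence $u_{t_j}$ converges
smoothly to a harmonic map. This map lies in $\alpha$, contradicting
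Theorem~\ref{th-main}.
\end{proof}

\end{document}
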